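\documentclass[10pt,a4paper]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}
\title{An exchange proof of the product form for token-based central queues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ayesta, Bodas, Dorsman and Verloop that the token-based central queue with order-independent service rates has a product-form stationary distribution. The proof exchanges two neighbouring customers, unless the first holds a token for which the second is waiting. This exchange cancels all terms but one in the departure flow into a state, and the remaining term is read off from the product form. There is no need to list the predecessors of a state, to treat released and reassigned tokens by separate balance equations, or to argue by induction on the queue length. The theorem is obtained under its original conditions. The same argument gives the product forms of order-independent and pass-and-swap queues.
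\end{abstract}

\section{Introduction}
Since the work of Jackson \cite{Jackson}, product-form distributions have been among the main tools for the exact analysis of queues. Some of them have an immediate explanation. For a reversible process, one only has to compare the flows in the two directions of a single transition \cite{Kelly}. Others are established by substituting a formula into the balance equations and simplifying the sums that arise.

First-come-first-served systems with compatibility constraints are usually treated in the second way. Two central examples are the order-independent (OI) queue \cite{BKK,Krzesinski} and the multi-type customer and server model of \cite{Visschers}. Ayesta, Bodas, Dorsman and Verloop \cite{ABDV} unified them in the \emph{token-based central queue}, where a customer needs a compatible token in order to be served. Their main result, \cite[Theorem 1]{ABDV}, is a product form for this model. The difficulty lies in the departures. A customer may leave from any position, and its token may either become available or move to a customer further back, so that a state can be entered in many ways. This raises the question whether the balance equations can be verified without describing these ways.

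In this paper, we show that they can. We write the departure rate at position $p$ as the total rate of the first $p$ customers minus that of the first $p-1$. An exchange of the customers at positions $p$ and $p+1$ then matches the positive term of position $p$ with the negative term of position $p+1$. Only the positive term of the last position is left. In other words, the flow into each state is the same as if the \emph{newest} customer always departed, and for that discipline the product form is a matter of detailed balance. The proof is self-contained, apart from a textbook criterion for positive recurrence.

Section~\ref{sec:related} compares the argument with earlier proofs, and Section~\ref{sec:model} recalls the model. The theorem is stated and proved in Section~\ref{sec:product}. Section~\ref{sec:general}, which is not needed for that proof, carries the argument over to pass-and-swap queues.

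\section{Related work}\label{sec:related}
The proof in \cite{ABDV} builds on \cite{Visschers} and uses a state that only counts the waiting customers between consecutive token holders. It lists two families of predecessor states, computes the probability that a token passes over each group of waiting customers, and checks three families of partial balance equations. The check occupies an appendix and ends with a geometric sum and a telescoping sum.

The simplest earlier approach that we know of is that of Gardner and Righter \cite{GR}. For the model of \cite{Visschers}, they record the server of each customer in service and the type of each waiting customer, and they recover the coarser state by aggregation. They also discuss the token model of \cite{ABDV}. We take the detailed state and the aggregation step from their work. Their product forms rest on partial balance, following the proof for OI queues in \cite{BKK,Krzesinski}. In that proof, one lists the states from which a departure of a given type leads to a given state, and evaluates the resulting sum by induction on the queue length. Lemma~\ref{lem:exchange} below replaces both the listing and the induction.

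Comte and Dorsman \cite{CD} introduced pass-and-swap queues, in which a service completion starts a chain of replacements, and proved their product form through partial balance. The passing of a token is a chain with at most one replacement. Comte and Moyal \cite{CM} showed that balanced arrival rates preserve quasi-reversibility, and the assignment condition below is a balance condition of this kind. We use neither result.

The exchange itself comes from combinatorics. Haiman \cite{Haiman} and Malvenuto and Reutenauer \cite{MR} wrote Sch\"utzenberger's promotion of a linear extension as a product of involutions, each of which exchanges two adjacent elements when the partial order allows it; see also \cite{Stanley}. Ayyer, Klee and Schilling \cite{AKS} used these involutions to construct Markov chains with product-form stationary distributions. The first identity of Lemma~\ref{lem:exchange} is the counterpart of that factorisation for our model. Our contribution is to combine it with the second identity of the lemma, so that the departure flow cancels term by term. We have not found this argument in the queueing literature.

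\section{Model description}\label{sec:model}
This section recalls the model of \cite{ABDV}.

\medskip
\emph{Customers and tokens.\;} There are finite, disjoint sets $\cC$ of customer types and $\cT$ of tokens. Type-$c$ customers arrive in independent Poisson streams of rate $\lambda_c$, and $\lambda=\sum_c\lambda_c$. Each type $c$ has a non-empty set $\cT_c\subseteq\cT$ of compatible tokens. A customer is \emph{active} if it holds a token and \emph{inactive} otherwise. For $S\subseteq\cT$, we write
\[
\cU(S)=\{c\in\cC:\cT_c\subseteq S\},\qquad \lambda_{\cU(S)}=\sum_{c\in\cU(S)}\lambda_c .
\]

\emph{Assignment of tokens.\;} Suppose that $S$ is the set of tokens in use. An arriving customer with a type in $\cU(S)$ becomes inactive. Any other arriving customer takes an available compatible token, chosen by a random rule that depends on its type and on $S$. Let $\lambda_t(S)$ be the resulting rate at which token $t$ is taken, with $\lambda_t(S)=0$ for $t\in S$. If we also put $\lambda_c(S)=\lambda_c\ind{c\in\cU(S)}$ for $c\in\cC$, then
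\begin{equation}\label{eq:total}
\sum_{a\in\cT\cup\cC}\lambda_a(S)=\lambda .
\end{equation}
Only active customers depart. The token of a departing customer goes to the oldest inactive customer compatible with it, and becomes available if there is no such customer.

\medskip
\emph{State descriptor.\;} The theorem concerns the descriptor $x=(T_1,n_1,\ldots,T_i,n_i)$. Here $T_1,\ldots,T_i$ are the tokens in use, ordered by the arrival times of their holders, and $n_j$ inactive customers directly follow the holder of $T_j$ in the order of arrival. The number of customers is $\phi(x)=i+n_1+\cdots+n_i$. The empty state is written $(0)$, and $\cX$ is the set of all states.

\medskip
\emph{Assignment condition and order-independent condition.\;} The two hypotheses of the theorem are the following.

\begin{condition}\label{cdn:assign}
For distinct tokens $T_1,\ldots,T_i$, the product $\prod_{j=1}^i\lambda_{T_j}(\{T_1,\ldots,T_{j-1}\})$ does not depend on their order.
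\end{condition}

\begin{condition}\label{cdn:OI}
In state $x$, the holder of $T_j$ departs at rate $\eta(\phi(x))\,s_j(T_1,\ldots,T_j)$, where $s_j\ge0$ and $\eta(n)>0$ for $n\ge1$. The sum $\sum_{j=1}^i s_j(T_1,\ldots,T_j)$ does not depend on the order of $T_1,\ldots,T_i$.
\end{condition}

We denote this sum by $k(\{T_1,\ldots,T_i\})$, with $k(\emptyset)=0$. The product form divides by $k(S)$ for non-empty $S$, so these values are understood to be positive, as in \cite{ABDV}.

\section{Product-form stationary distribution}\label{sec:product}
We set up the balance equations in Section~\ref{sec:rates} and prove the theorem in Section~\ref{sec:proof}. Section~\ref{sec:aggregate} shows that the proof also covers the transition rates on $\cX$ that are used in \cite{ABDV}.

\subsection{Transition rates and balance equations}\label{sec:rates}
Following \cite{GR}, we describe the queue by a word $w=w_1\cdots w_n$. The letter $w_p$ is the token of the $p$-th oldest customer if that customer is active, and its type otherwise. An inactive customer found all its compatible tokens with older customers on arrival, and none of them can move past it while it is inactive. The state space is therefore
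\[
\cW=\{w:\text{no token occurs twice, and each occurrence of a type $c$ is preceded by all tokens of $\cT_c$}\}.
\]
Let $\cW_n$ consist of the words of length $n$ in $\cW$. Let $S_p(w)$ be the set of tokens among $w_1,\ldots,w_p$, and put $k_p(w)=k(S_p(w))$. In particular, $k_0(w)=0$. A word $w\in\cW_n$ has the following transitions.

\medskip
\emph{Arrival transitions.\;} The letter $a$ is appended at rate $\lambda_a(S_n(w))$. This rate is zero if $wa\notin\cW$.

\medskip
\emph{Departure transitions.\;} For $1\le p\le n$, let $D_pw$ be obtained by erasing $w_p$ and, if $w_p$ is a token, writing it over the first later type that is compatible with it, if there is one. For example, $D_1(t\,t'c\,c)=t'\,t\,c$ when $\cT_c=\{t\}$. The token still precedes all remaining compatible types, so $D_pw\in\cW_{n-1}$. The map $D_p$ is applied at rate
\[
\eta(n)\bigl(k_p(w)-k_{p-1}(w)\bigr).
\]
This is Condition~\ref{cdn:OI} when $w_p$ is a token. When $w_p$ is a type, the rate is zero, but it is useful that $D_pw$ is defined all the same. The total departure rate is $\mu(w)=\eta(n)k_n(w)$, and is zero for the empty word.

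\medskip
\emph{Global balance equations.\;} For $n\ge1$ and $v\in\cW_{n-1}$, the balance equation for a measure $\psi$ reads
\begin{align}
(\mu(v)+\lambda)\psi(v)={}&\ind{n>1}\,\lambda_{v_{n-1}}(S_{n-2}(v))\,\psi(v_1\cdots v_{n-2})\notag\\
&+\eta(n)\sum_{p=1}^n\ \sum_{w\in\cW_n:\,D_pw=v}\bigl(k_p(w)-k_{p-1}(w)\bigr)\psi(w).\label{eq:balance}
\end{align}

\subsection{Product-form stationary distribution}\label{sec:proof}
The following is \cite[Theorem 1]{ABDV}, together with the criterion for stability that the proof provides. Stability means positive recurrence of the empty state.

\begin{theorem}\label{thm:main}
Let Conditions~\ref{cdn:assign} and~\ref{cdn:OI} hold. Put $\Psi((0))=1$ and, for $x=(T_1,n_1,\ldots,T_i,n_i)$,
\begin{equation}\label{eq:Psi}
\Psi(x)=\prod_{j=1}^i\frac{\lambda_{T_j}(\{T_1,\ldots,T_{j-1}\})}{k(\{T_1,\ldots,T_j\})}\,\alpha_j^{n_j}\ \prod_{l=1}^{\phi(x)}\frac1{\eta(l)},
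\qquad
\alpha_j=\frac{\lambda_{\cU(\{T_1,\ldots,T_j\})}}{k(\{T_1,\ldots,T_j\})}.
\end{equation}
The token-based central queue is stable if and only if $\sum_{x\in\cX}\Psi(x)<\infty$. In that case, its stationary distribution is
\[
\pi(x)=\pi((0))\,\Psi(x),\qquad \pi((0))=\Bigl(\sum_{x\in\cX}\Psi(x)\Bigr)^{-1}.
\]
\end{theorem}

From now on, $\psi$ denotes the weight
\begin{equation}\label{eq:psi}
\psi(w)=\prod_{q=1}^n\frac{\lambda_{w_q}(S_{q-1}(w))}{\eta(q)\,k_q(w)},\qquad w\in\cW_n ,
\end{equation}
which equals one for the empty word. The proof rests on one lemma.

\begin{lemma}\label{lem:exchange}
Let $1\le p<n$. For $w\in\cW_n$, let $\sigma w$ be $w$ with the letters at positions $p$ and $p+1$ exchanged if the result lies in $\cW_n$, and let $\sigma w=w$ otherwise. Then $\sigma$ is an involution of $\cW_n$, and
\begin{equation}\label{eq:exchange}
D_pw=D_{p+1}\sigma w,\qquad k_p(w)\psi(w)=k_p(\sigma w)\psi(\sigma w).
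\end{equation}
\end{lemma}

\begin{proof}
The map $\sigma$ is an involution by its definition. Write $w=u\,a\,b\,u'$, with $a$ at position $p$. The exchange changes the relative order of $a$ and $b$ only. It therefore leads out of $\cW_n$ exactly when $a$ is a token and $b$ is a type compatible with it. In that case $\sigma w=w$, and $D_pw$ and $D_{p+1}w$ both equal $u\,a\,u'$.

Otherwise $\sigma w=u\,b\,a\,u'$. To form either $D_pw$ or $D_{p+1}\sigma w$, we erase $a$, keep $u\,b$ and, if $a$ is a token, write it over the first compatible type in $u'$, if any. This gives the first identity. The numerator of \eqref{eq:psi} consists of a factor $\lambda_c$ for each occurrence of a type $c$ and of the product in Condition~\ref{cdn:assign}, so it is the same for $w$ and $\sigma w$. Since $S_q(w)=S_q(\sigma w)$ for $q\ne p$, the denominators differ at most in the factor $k_p$. This gives the second identity.
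\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Balance.\;} Definition \eqref{eq:psi} says that
\begin{equation}\label{eq:stack}
\mu(ua)\psi(ua)=\lambda_a(S_m(u))\,\psi(u)\qquad\text{for } u\in\cW_m \text{ and } ua\in\cW .
\end{equation}
Hence $\mu(v)\psi(v)$ equals the first term on the right of \eqref{eq:balance}. To evaluate the second term, put $F_0=0$ and
\[
F_p=\sum_{w\in\cW_n:\,D_pw=v}k_p(w)\psi(w),\qquad 1\le p\le n .
\]
By Lemma~\ref{lem:exchange}, the change of variable $w\mapsto\sigma w$ gives
\[
F_p=\sum_{w\in\cW_n:\,D_{p+1}w=v}k_p(w)\psi(w),\qquad 1\le p<n,
\]
and this also holds for $p=0$ because $k_0=0$. The $p$-th inner sum in \eqref{eq:balance} is thus $F_p-F_{p-1}$, and the second term equals $\eta(n)F_n$. As $D_n$ just erases the last letter, \eqref{eq:stack} and \eqref{eq:total} yield
\[
\eta(n)F_n=\sum_{a:\,va\in\cW}\mu(va)\psi(va)=\lambda\psi(v).
\]
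So $\psi$ satisfies \eqref{eq:balance}.

\emph{Normalisation.\;} The words of positive weight are those that can be reached from the empty word by arrivals. They form a closed set by \eqref{eq:balance}. The empty word can be reached from every word, since the oldest customer is active and has a positive departure rate. The words of positive weight therefore form the only closed class. The process does not explode, because arrivals occur at rate $\lambda$ and each customer departs at most once. Now, an irreducible non-explosive Markov process whose balance equations have a positive solution is positive recurrent if and only if that solution is summable, and the normalised solution is then its unique stationary distribution \cite[Section 3.5]{Norris}. Hence the queue is stable if and only if $\psi$ is summable, and its stationary distribution is then proportional to $\psi$.

\emph{Aggregation.\;} The words with descriptor $x$ are obtained by giving each of the $n_j$ inactive customers behind $T_j$ an arbitrary type in $\cU(\{T_1,\ldots,T_j\})$, for every $j$. Summing the factor $\lambda_c/k(\{T_1,\ldots,T_j\})$ of such a customer over these types gives $\alpha_j$. The weights of these words therefore add up to $\Psi(x)$, and the theorem follows.
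\end{proof}

\begin{remark}
Equation \eqref{eq:stack} is the detailed balance equation of a stack, in which letters are appended as before and the last letter is erased at rate $\mu(w)$. It holds without Condition~\ref{cdn:assign} and without the symmetry of $k$. The role of these two assumptions is to ensure, through Lemma~\ref{lem:exchange}, that the queue and the stack have the same departure flow into every state.
\end{remark}

\begin{remark}
The exchange does not alter the multiset of letters. We may therefore restrict all sums over $w$ to the rearrangements of $va$, for a fixed letter $a$. The proof then shows that the flow into $v$ from these words is $\lambda_a(S_{n-1}(v))\psi(v)$. Partial balance, for each token and for each type, is thus a by-product.
\end{remark}

\begin{remark}
The embedding of OI queues in \cite{ABDV} uses infinitely many tokens. Our proof applies to countable $\cT$ and $\cC$ with $\lambda<\infty$. To avoid subtracting infinite sums, one writes $F_p$ as $F_{p-1}$ plus the $p$-th inner sum of \eqref{eq:balance}, which is an identity between sums of non-negative terms.
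\end{remark}

\subsection{Aggregation of the balance equations}\label{sec:aggregate}
In \cite[Section 4.1]{ABDV}, transition rates $\bar q(x,y)$ are assigned directly to the states of $\cX$. They are obtained by treating the types of the inactive customers as independent, a customer in the $j$-th group having type $c\in\cU(\{T_1,\ldots,T_j\})$ with probability $\lambda_c/\lambda_{\cU(\{T_1,\ldots,T_j\})}$. Thus a token $T\in\{T_1,\ldots,T_j\}$ passes over such a customer with probability
\[
\frac{\lambda_{\cU(\{T_1,\ldots,T_j\}\setminus\{T\})}}{\lambda_{\cU(\{T_1,\ldots,T_j\})}},
\]
which is the factor called $\beta$ there. Theorem~\ref{thm:main} also holds for the process with these rates.

Indeed, let $[x]$ be the set of words with descriptor $x$, and let $q$ denote the rates of Section~\ref{sec:rates}. When $\Psi(x)>0$, \eqref{eq:psi} shows that $\psi(w)/\Psi(x)$, $w\in[x]$, is exactly the distribution of types just described. Therefore
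\[
\Psi(x)\,\bar q(x,y)=\sum_{w\in[x]}\sum_{v\in[y]}\psi(w)\,q(w,v),
\]
both sides being zero when $\Psi(x)=0$. Summing \eqref{eq:balance} over $v\in[y]$ now gives the balance equation of $\bar q$ at $y$ for the measure $\Psi$. The normalisation step applies to $\bar q$ without change.

\section{Generalisation to pass-and-swap queues}\label{sec:general}
The balance step used the departure maps only through \eqref{eq:exchange} and the fact that $D_n$ erases the last letter. We illustrate this with the pass-and-swap queue of \cite{CD}.

In this model, the states are all words over $\cC$, and the letter $c$ is appended at rate $\lambda_c$. Let $k$ be a function on words that is invariant under permutations, does not decrease when a letter is appended, and is zero at the empty word only. Put $k_p(w)=k(w_1\cdots w_p)$. In a word of length $n$, position $p$ completes service at rate $\eta(n)(k_p(w)-k_{p-1}(w))$. A symmetric relation $\sim$ on $\cC$ determines the resulting word $D_pw$. The letter $a=w_p$ leaves its position and replaces the first later letter $b$ with $a\sim b$. The letter $b$ continues from there in the same way, and so on, until a letter finds nothing to replace and leaves. The empty relation gives the OI queue.

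\begin{theorem}[Comte and Dorsman \cite{CD}]
The weight $\psi(w)=\prod_{q=1}^n\lambda_{w_q}/(\eta(q)k_q(w))$ satisfies the global balance equations of the pass-and-swap queue.
\end{theorem}

\begin{proof}
For $w=u\,a\,b\,u'$ with $a$ at position $p$, let $\sigma w=w$ if $a\sim b$, and $\sigma w=u\,b\,a\,u'$ otherwise. This is an involution because $\sim$ is symmetric. Both $D_pw$ and $D_{p+1}\sigma w$ are formed by keeping $u\,a$ and sending $b$ through $u'$ in the first case, and by keeping $u\,b$ and sending $a$ through $u'$ in the second. Moreover, $k_q(w)=k_q(\sigma w)$ for $q\ne p$. So \eqref{eq:exchange} holds, and the balance step in the proof of Theorem~\ref{thm:main} applies with $\lambda_c$ in place of $\lambda_a(\cdot)$.
\end{proof}

\end{document}
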